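\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{observation}{Observation}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\OO}{\mathcal{O}}
\newcommand{\GF}{\mathrm{GF}(2)}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\row}{row}
\newcommand{\SSp}{\textsc{Space Cover}\xspace}
\newcommand{\spcgraph}{\textsc{Space Cover on PGM}\xspace}
\newcommand{\spcdual}{\textsc{Space Cover on Dual-PGM}\xspace}
\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Question:} #3\end{minipage}}\par\medskip}

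\begin{document}

\title{Covering Vectors in Perturbed Graphic Matroids and Their Duals\\ by One Dynamic Program}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rank-$r$ perturbed graphic matroid is represented over $\GF$ by the incidence matrix of a graph plus a matrix of rank at most $r$. The \SSp problem asks whether a given set of terminals of a matroid is spanned by at most $k$ non-terminals. Fomin, Golovach, Lokshtanov, Saurabh and Zehavi (ICALP 2019) proved that it is fixed-parameter tractable in $k$ on perturbed graphic matroids for each fixed $r$, and in $r+k$ on their duals. They use color coding for the first result and recursive understanding for the second.

We give a short, self-contained proof of both theorems. One dynamic program solves both problems, and the only subroutines are Gaussian elimination and maximum flow. The algorithms are also faster. The dependence on the parameters drops from $k^{\OO(k)}$ to $2^{\OO(k)}$ in the first theorem, and from $2^{2^{\OO((2^r+k^2)k)}}$ to $2^{\OO(k(k+r))}$ in the second.
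\end{abstract}

\section{Introduction}\label{sec:intro}

This paper revisits parameterized algorithms for binary matroids that are close to being graphic or cographic. A binary matroid is a \emph{rank-$r$ perturbed graphic matroid} if it is represented by $I+P$, where $I$ is the incidence matrix of a graph and $\rank(P)\le r$. The interest in this class comes from the structure theory of Geelen, Gerards and Whittle~\cite{GGW}, in which such matroids and their duals describe the highly connected members of proper minor-closed classes of binary matroids. An algorithm for all such classes has to handle perturbations, so it is worth having a simple way to do so. We consider the following problem, which contains \textsc{Steiner Tree} on graphic matroids and \textsc{Multiway Cut} on cographic ones.

\defproblem{\SSp}{A binary matroid on a ground set $E$, terminals $T\subseteq E$, and an integer $k\ge 0$.}{Is $T$ spanned by some set of at most $k$ elements of $E\setminus T$?}

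\noindent\textbf{Our results.}
We reprove the two main theorems of Fomin, Golovach, Lokshtanov, Saurabh and Zehavi~\cite{FGLSZ}, with better running times. As in their work, $I$ and $P$ are given, the graph has $n$ vertices and $m$ edges, and the algorithms are deterministic.
\begin{itemize}
\item On rank-$r$ perturbed graphic matroids with $r$ fixed, we solve \SSp in time $2^{\OO(k)}(n+m)^{\OO(1)}$ (Theorem~\ref{thm:graphic}). The bound in~\cite{FGLSZ} is $k^{\OO(k)}(n+m)^{\OO(1)}$.
\item On their duals, we solve it in time $2^{\OO(k(k+r))}(n+m)^{\OO(1)}$ (Theorem~\ref{thm:dual}). The bound in~\cite{FGLSZ} is $2^{2^{\OO((2^r+k^2)k)}}(n+m)^{\OO(1)}$.
\end{itemize}
The main contribution is the proof. Its key step, Lemma~\ref{lem:peel}, says that a vertex coloring with at most $k$ bichromatic edges can be taken apart, one monochromatic set at a time, along important cuts of size at most $2k$. Candidates for these cuts can be listed without knowing the coloring.

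\medskip\noindent\textbf{Previous work.}
On general binary matroids, \SSp is W[1]-hard in $k$ already for one terminal~\cite{DFVW}. It is fixed-parameter tractable (FPT) on cographic matroids~\cite{XN} and, more generally, on regular matroids~\cite{FGLS}. Geelen and Kapadia~\cite{GK} gave randomized algorithms for the girth and cogirth of perturbed graphic matroids, and Cong, Xu and Zhao~\cite{CXZ} recently gave a deterministic one for the cogirth.

The only earlier proofs of the two theorems that we know of are those in~\cite{FGLSZ}. The first guesses the isomorphism type of the solution, edge types, parities and a partial embedding, and completes the embedding by color coding. The second passes to an annotated cut problem and applies recursive understanding~\cite{CCHPP}. It has separate procedures for disconnected, small, unbreakable and breakable graphs, and uses good separations, an \textsc{Edge Bipartization} algorithm, universal sets and a replacement gadget. We need none of these. Fomin et al.\ remark that they see no way to extend the important-separator technique of Marx~\cite{Marx} to perturbations, even of rank one; Lemma~\ref{lem:peel} provides one. They also prove W[1]-hardness in $r+k+|T|$ on perturbed graphic matroids, which is why $r$ is fixed in the first result.

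Cut problems with a global constraint are now often solved on unbreakable tree decompositions. Most recently, Kumabe~\cite{Kumabe} and Anand, Kipouridis and W\k{e}grzycki~\cite{AKW} combined these with important cuts to solve \textsc{Minimum Bisection} in single-exponential time. Our algorithm does not compute a decomposition and does not use unbreakability.

Several of our ingredients are borrowed. From~\cite{FGLSZ} we take the passage to a basis of $T$, the fact that a minimal solution in the graphic case is nearly a forest, and the idea of first solving the dual problem without its parity constraints. Treating a perturbation as a few parity constraints is due to~\cite{GK,FGLSZ}, and encoding terminals by group labels appears in~\cite{CPP}. The dynamic program is modeled on that of Dreyfus and Wagner~\cite{DW}, and, as in Bouchitt\'e and Todinca~\cite{BT}, it runs over candidates for the pieces of an unknown decomposition. We use iterative compression~\cite{RSV} in the manner of~\cite{GGHNW,Guillemot}. Nested chains of small cuts play a related role in treewidth reduction~\cite{MOR}.

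\section{Overview of the Algorithms}\label{sec:overview}

In both problems the input is a multigraph $G=(V,E)$ with $n$ vertices and $m$ edges, a binary $n\times m$ matrix $P$ of rank at most $r$, a set $T\subseteq E$ and an integer $k$. Let $I$ be the incidence matrix of $G$, and let $M$ be the matroid on $E$ represented by $A=I+P$. Following~\cite{FGLSZ}, we write \spcgraph for \SSp in $M$, and \spcdual for \SSp in the dual $M^*$.

We encode a solution by labeling each edge with the set of terminals that it helps to span. The task becomes to find a labeling with at most $k$ nonzero labels in a given coset of a linear space. We assemble it from single edges by repeatedly adding two partial solutions, and store one partial solution per coset. This is efficient if we know a short \emph{list} of cosets inside which the assembly can take place. It is enough to find the list for the unperturbed matroid, because the perturbation multiplies its length by at most $2^{rk}$. Section~\ref{sec:dp} makes this precise.

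\subsection{Perturbed Graphic Matroids}

\begin{theorem}\label{thm:graphic}
\spcgraph can be solved in time $2^{\OO((r+1)k)}\cdot(n+m)^{\OO(r+1)}$. For fixed $r$, this is $2^{\OO(k)}\cdot(n+m)^{\OO(1)}$.
\end{theorem}

A minimum solution is a forest plus at most $r$ edges. If we assemble it from the leaves upwards, each partial solution meets the rest in at most $2r+1$ vertices. Trying all choices of these vertices gives the list (Section~\ref{sec:graphic}).

\subsection{Duals of Perturbed Graphic Matroids}

\begin{theorem}\label{thm:dual}
\spcdual can be solved in time $2^{\OO(k(k+r))}\cdot(n+m)^{\OO(1)}$. In particular, it is FPT in $r+k$.
\end{theorem}

After iterative compression, and apart from at most $k+1$ known edges, a solution consists of the bichromatic edges of an unknown vertex coloring. Lemma~\ref{lem:peel} takes this coloring apart along small important cuts. We assemble the solution in the reverse order, so the list only has to contain the labelings of these cuts and of the known edges (Section~\ref{sec:dual}).

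\section{Preliminaries}\label{sec:prelims}

We write $[i]=\{1,\dots,i\}$. All linear algebra is over $\GF$. For a function $x$ with values in a vector space, $x|_B$ is the function that equals $x$ on $B$ and is zero elsewhere.

\paragraph{Graphs.}
Parallel edges and loops are allowed, and a loop has a zero column in the incidence matrix.\footnote{If the column of a loop is instead taken to have a single $1$, append to each of $I$ and $P$ the sum of its rows. This turns loops into edges to a new vertex and changes neither $M$ nor $\rank(P)$.} For a vertex set $Z$ of a graph $H$, let $E[Z]$ be the set of edges with both ends in $Z$, let $\Delta(Z)$ be the set of edges between $Z$ and its complement, and let $d(Z)=d_H(Z)=|\Delta(Z)|$. We call $Z$ \emph{connected} if $H[Z]$ is connected, and we identify components with their vertex sets.

\paragraph{Matroids.}
The \emph{cycle space} of the binary matroid represented by $A$ is $\ker A$, and that of its dual is the row space $\row A$. In a binary matroid, a set $F$ spans an element $t\notin F$ if and only if some vector of the cycle space is $1$ at $t$ and zero outside $F\cup\{t\}$. See Oxley~\cite{Oxley}.

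\paragraph{Important Cuts.}
Let $v\in U\subseteq V(H)$. A connected set $Z$ with $v\in Z\subseteq U$ is \emph{$(v,U)$-important} if $d(Z')>d(Z)$ for every connected $Z'$ with $Z\subsetneq Z'\subseteq U$. The following is a textbook fact~\cite{Marx,CLL}; we recall its usual proof~\cite[Section~8.2]{book}.

\begin{proposition}\label{prop:important}
Given $H,v,U$ and $c\ge0$, one can list in time $4^c(n+m)^{\OO(1)}$ at most $4^c$ sets $Z$ with $d(Z)\le c$, including all $(v,U)$-important sets with $d(Z)\le c$.
\end{proposition}

\begin{proof}
We branch on pairs $(B,D)$, where $D$ is an edge set and $B\subseteq U$ is connected in $H-D$, starting from $(\{v\},\emptyset)$. The pair is responsible for the important sets $Z\supseteq B$ with $D\subseteq\Delta(Z)$ and $d(Z)\le c$. By maximum flow, compute $\lambda=\min\{d_{H-D}(S):B\subseteq S\subseteq U\}$ and a minimizer $S$ that is maximal among those connected in $H-D$. Stop if $|D|+\lambda>c$. Submodularity gives $d(Z\cup S)\le |D|+d_{H-D}(Z\cup S)\le|D|+d_{H-D}(Z)=d(Z)$, so $S\subseteq Z$. If $\lambda=0$, output $S$, which is the only candidate for $Z$. Otherwise take an edge $e$ of $H-D$ from $S$ to some $w\notin S$, and branch into $(S,D\cup\{e\})$ and, if $w\in U$, into $(S\cup\{w\},D)$. The value $2|D|+\lambda$ increases in both branches and lies in $[2c]$ whenever we branch. Hence the depth is at most $2c$.
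\end{proof}

\section{Dynamic Programming over Cosets}\label{sec:dp}

This section applies to both problems. Let $C$ be the cycle space of the input matroid, and let $C_0$ be the cycle space it would have for $P=0$. Thus $(C,C_0)=(\ker A,\ker I)$ for \spcgraph, and $(C,C_0)=(\row A,\row I)$ for \spcdual. The space $C\cap C_0$ has codimension at most $r$ in both $C$ and $C_0$. Indeed, it contains $C\cap\ker P=C_0\cap\ker P$ in the first case, and $\{yA:yP=0\}=\{yI:yP=0\}$ in the second.

\subsection{Characterization of Solutions}

Compute a basis $t_1,\dots,t_q$ of $T$ in the input matroid. The answer is yes if $q=0$ and no if $q>k$, so assume $1\le q\le k$ and fix $\Gamma=\GF^q$. A \emph{labeling} is a function $x\colon E\to\Gamma$, or equivalently a binary $q\times m$ matrix. Its \emph{support} is the set of edges with a nonzero label, and its \emph{weight} is the size of its support. Let $K$ and $K_0$ be the spaces of labelings all of whose rows lie in $C$ and in $C_0$, respectively. The bound on the codimension gives the following.

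\begin{observation}\label{obs:cosets}
Each coset of $K$ meets at most $2^{rq}$ cosets of $K_0$, and vice versa.
\end{observation}

Let $\tau$ be the labeling whose $i$th row is the unit vector of $t_i$. A set $F\subseteq E\setminus T$ spans $t_i$ exactly when this unit vector is congruent modulo $C$ to a vector supported in $F$. Taking all $i$ together, we obtain:

\begin{observation}\label{obs:solution}
A set $F\subseteq E\setminus T$ spans $T$ if and only if it contains the support of a labeling in $\tau+K$.
\end{observation}

We therefore look for a \emph{solution}: a labeling in $\tau+K$ of weight at most $k$ that vanishes on $T$.

\subsection{Building a Solution from a List}

\begin{definition}\label{def:build}
A \emph{list} is a nonempty set $\cL$ of labelings. A labeling is \emph{listed} if it belongs to $\cL+K_0$. The \emph{buildable} labelings form the smallest family such that
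\begin{itemize}
\item every labeling of weight at most one is buildable, and
\item if $y$ and $z$ are buildable, have disjoint supports, and $y+z$ is listed, then $y+z$ is buildable.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:dp}
Given a list $\cL$, in time $(2^{(r+1)k}|\cL|(n+m))^{\OO(1)}$ one can find a solution or conclude that no solution is buildable. This holds for an arbitrary target labeling $\tau$ and an arbitrary set $T\subseteq E$.
\end{lemma}

\begin{proof}
Let $\cR_1$ consist of all labelings of weight at most one that vanish on $T$. For $j=2,\dots,k$, form all sums $y+z$ with $y\in\cR_i$, $z\in\cR_{j-i}$ and $1\le i<j$. Discard the sums outside $\cL+K_0+K$, and of the others keep one per coset of $K$. Call the resulting set $\cR_j$. By Observation~\ref{obs:cosets}, $|\cR_j|\le2^{rq}|\cL|$. All tests are done by Gaussian elimination, so the time bound holds. Members of $\cR_j$ have weight at most $j$ and vanish on $T$. If some member of $\cR_1\cup\dots\cup\cR_k$ lies in $\tau+K$, we return it.

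Since $0\in\cR_1$, it remains to show that $\cR_j$ meets $x+K$ whenever $x$ is buildable, vanishes on $T$ and has weight $j\in[k]$. This is clear for $j=1$. For $j\ge2$, the labeling $x$ is listed, and $x=y+z$ for buildable $y$ and $z$ with disjoint supports of sizes $i$ and $j-i$, where $1\le i<j$. By induction there are $y'\in\cR_i\cap(y+K)$ and $z'\in\cR_{j-i}\cap(z+K)$. Their sum lies in $x+K\subseteq\cL+K_0+K$, so a member of $x+K$ is kept.
\end{proof}

The supports of $y'$ and $z'$ may overlap, but this only lowers the weight of their sum. This is why no color coding is needed.

Both algorithms now have the same form. By Gaussian elimination, choose a representative $g$ of each of the at most $2^{rk}$ cosets of $K_0$ that meet $\tau+K$. For each $g$, compute a list and apply Lemma~\ref{lem:dp}. Answer yes if some run finds a solution. This is correct provided that every minimum-weight solution lying in $g+K_0$ is buildable from the list computed for $g$. The next two sections construct such lists.

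\section{FPT on Perturbed Graphic Matroids}\label{sec:graphic}

In this section we prove Theorem~\ref{thm:graphic}. Let $F$ be the support of a minimum-weight solution. By Observation~\ref{obs:solution}, no proper subset of $F$ spans $T$, so $F$ is independent in $M$. The columns of $I=A+P$ indexed by $F$ thus have rank at least $|F|-r$. In other words, $F$ is a forest plus at most $r$ edges. Hence the theorem follows from the next lemma.

\begin{lemma}\label{lem:graphic}
Given a labeling $g$, one can compute in time $2^{\OO((r+1)k)}(n+m)^{\OO(r+1)}$ a list from which every $x\in g+K_0$ of weight at most $k$, whose support is a forest plus at most $r$ edges, is buildable.
\end{lemma}

\begin{proof}
For a labeling $y$ and a vertex $v$, let $\partial y(v)$ be the sum of the labels of the non-loop edges at $v$. Then $K_0=\ker\partial$. Put $b=\partial g$ and $U=\{v:b(v)\neq0\}$. If $|U|>2k$, there is no such $x$ and any list will do. Otherwise, consider all functions $b'\colon V\to\Gamma$ obtained by choosing $U'\subseteq U$ and changing at most $2r+1$ values of $b|_{U'}$. There are at most $4^k(2^qn)^{2r+1}$ of them. For each one, put into $\cL$ one labeling $y$ with $\partial y=b'$, if there is any.

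Let $x$ be as in the statement, with support $F$. For $B\subseteq F$, call a vertex \emph{shared} if it is incident with both $B$ and $F\setminus B$. At any other vertex $v$, the value of $\partial(x|_B)$ is $0$ or $b(v)$. So $x|_B$ is listed whenever $B$ has at most $2r+1$ shared vertices.

Root each tree of the forest, and let $F_v$ be the edge set of the subtree rooted at $v$. We form the sets $F_v$ from the leaves upwards: for each child $u$ of $v$ add the forest edge $uv$ to $F_u$, and then unite the resulting sets one at a time. Next we unite the whole trees one at a time, and finally we add the at most $r$ extra edges one at a time. Each set $B$ formed in this process has at most one shared vertex besides the ends of the extra edges. Hence each $x|_B$ is listed, and $x$ is buildable.
\end{proof}

\section{FPT on Duals of Perturbed Graphic Matroids}\label{sec:dual}

In this section we prove Theorem~\ref{thm:dual}. A \emph{coloring} is a function $\phi\colon V\to\Gamma$. It defines a labeling $\delta\phi$ by $\delta\phi(uv)=\phi(u)+\phi(v)$, whose support is the set of bichromatic edges. Since $C_0=\row I$, the space $K_0$ consists exactly of the labelings $\delta\phi$. By Section~\ref{sec:dp}, it suffices to prove the following.

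\begin{lemma}\label{lem:dual}
Given a labeling $g$, one can compute in time $2^{\OO(k^2)}(n+m)^{\OO(1)}$ a list from which every $x\in g+K_0$ of weight at most $k$ is buildable.
\end{lemma}

\subsection{Peeling a Coloring}

\begin{lemma}\label{lem:peel}
Given a graph $H$ on $V$ and an integer $k$, one can compute in time $2^{\OO(k)}(n+m)^{\OO(1)}$ a family $\cZ$ of at most $16^kn^2+1$ vertex sets, each with $d(Z)\le2k$, such that the following holds. For every coloring $\phi$ with at most $k$ bichromatic edges there is a subfamily $\cZ_\phi\subseteq\cZ$ containing $V$, in which every member $Z$ has a monochromatic, possibly empty, subset $R$ such that all components of $H[Z\setminus R]$ are proper subsets of $Z$ and belong to $\cZ_\phi$.
\end{lemma}

\begin{proof}
Number the vertices arbitrarily, so that $V=[n]$. Let $\cZ$ consist of $V$ and the sets given by Proposition~\ref{prop:important} for $c=2k$, $U=[i]$ and $v\in[i]$, over all $i\in[n]$.

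Fix $\phi$. Let $f(S)$ be the number of bichromatic edges with at least one end in $S$, and define
\[
h(S)=d(S)-2f(S).
\]
A bichromatic edge contributes to $h(S)$ minus the number of its ends in $S$. The contribution of any other edge depends only on the intersection of $S$ with the color class containing that edge. Therefore
\begin{equation}\label{eq:split}
h(S)=\sum_{\text{color classes }X}h(S\cap X).
\end{equation}
Put $S_0=\emptyset$. For $i=1,\dots,n$, let $S_i$ be a largest set among those minimizing $h$ subject to $S_{i-1}\subseteq S_i\subseteq[i]$. Then $h(S_i)\le h(S_0)=0$, so $d(S_i)\le2k$. By the choice of $S_i$, and since $f$ is monotone,
\begin{equation}\label{eq:max}
h(S)>h(S_i)\quad\text{and}\quad d(S)>d(S_i)\qquad\text{whenever }S_i\subsetneq S\subseteq[i].
\end{equation}
In particular $S_n=V$, as $d(V)=0$. Let $\cZ_\phi$ consist of $V$ and the components of all graphs $H[S_i]$.

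\smallskip\noindent\emph{Every component $Z$ of $H[S_i]$ belongs to $\cZ$.}
We have $d(Z)+d(S_i\setminus Z)=d(S_i)\le2k$. If $Z'$ is connected and $Z\subsetneq Z'\subseteq[i]$, then $Z'\not\subseteq S_i$, and \eqref{eq:max} gives
\[
d(Z)+d(S_i\setminus Z)=d(S_i)<d(S_i\cup Z')\le d(Z')+d(S_i\setminus Z).
\]
So $Z$ is $(v,[i])$-important for any $v\in Z$.

\smallskip\noindent\emph{Every difference $S_i\setminus S_{i-1}$ is monochromatic.}
Let $Y\subseteq[i-1]$ be the set of its vertices whose color is not $\phi(i)$. Each color class meets the two sets $S_{i-1}\cup Y$ and $S_i\setminus Y$ just as it meets $S_{i-1}$ and $S_i$, in some order. By \eqref{eq:split},
\[
h(S_{i-1}\cup Y)+h(S_i\setminus Y)=h(S_{i-1})+h(S_i).
\]
The choice of $S_i$ gives $h(S_i\setminus Y)\ge h(S_i)$, so $h(S_{i-1}\cup Y)\le h(S_{i-1})$. Now \eqref{eq:max} for $i-1$ forces $Y=\emptyset$.

\smallskip
Finally, let $Z\in\cZ_\phi$. If $Z$ is a component of some $H[S_i]$, take the least such $i$ and put $R=Z\setminus S_{i-1}$. This set is monochromatic. The components of $H[Z\setminus R]$ are components of $H[S_{i-1}]$, and none equals $Z$ by the choice of $i$. Otherwise $Z=V$ and $H=H[S_n]$ is disconnected, and we take $R=\emptyset$.
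\end{proof}

The sets $S_i$ occur only in the analysis. The algorithm computes just $\cZ$.

\subsection{Constructing the List}

\begin{lemma}\label{lem:sparse}
Lemma~\ref{lem:dual} holds when $g$ has weight at most $k+1$.
\end{lemma}

\begin{proof}
Let $D$ be the support of $g$, and apply Lemma~\ref{lem:peel} to $H=G-D$. Below, $E[Z]$ and $\Delta(Z)$ refer to $H$. Let $\cL$ consist of all labelings supported in $\Delta(Z)\cup D$ for some $Z\in\cZ$. Then $|\cL|\le2^{q(3k+1)}|\cZ|\le2^{\OO(k^2)}n^2$. This list has the following property.
\begin{itemize}
\item[$(*)$] If $Z\in\cZ$, and a labeling $y$ is supported in $E[Z]\cup\Delta(Z)\cup D$ and agrees on $E[Z]$ with $\delta\psi$ for some coloring $\psi$, then $y$ is listed.
\end{itemize}
Indeed, $y+\delta(\psi|_Z)$ is supported in $\Delta(Z)\cup D$.

Let $x=g+\delta\phi$ have weight at most $k$. On the edges of $H$ we have $x=\delta\phi$, so $\phi$ has at most $k$ bichromatic edges in $H$. We show by induction on $|Z|$ that
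\[
x|_{E[Z]\cup B}\ \text{ is buildable for all }Z\in\cZ_\phi\text{ and }B\subseteq\Delta(Z)\cup D.
\]
The case $Z=V$, $B=D$ proves the lemma.

Take $R\subseteq Z$ from Lemma~\ref{lem:peel}, let $\gamma$ be its color (arbitrary if $R=\emptyset$), and let $Z_1,\dots,Z_p$ be the components of $H[Z\setminus R]$, where $p\ge0$. Let $B_j$ be the set of edges of $H$ between $Z_j$ and $R$. By induction, the labelings $y_j=x|_{E[Z_j]\cup B_j}$ are buildable. Their supports are disjoint, and their sum is $x|_{E[Z]}$ because $x$ vanishes on $E[R]$.

On $E[Z]$, the labeling $y_j$ agrees with $\delta\psi_j$, where $\psi_j$ equals $\phi+\gamma$ on $Z_j$ and is zero elsewhere. By $(*)$, every partial sum $y_1+\dots+y_j$ is listed, so $x|_{E[Z]}$ is buildable. Now add the edges of $B$ one at a time. Every intermediate labeling agrees with $\delta\phi$ on $E[Z]$, so it is listed by $(*)$. Hence $x|_{E[Z]\cup B}$ is buildable.
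\end{proof}

\subsection{Iterative Compression}

It remains to replace $g$ by a labeling of small weight in $g+K_0$. The algorithm we already have does this.

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
Order the edges, and let $G_j$ be the graph on $V$ formed by the first $j$ of them. For $j=0,\dots,m$ we find a coloring $\phi_j$ such that $g+\delta\phi_j$ has at most $k$ nonzero labels on $G_j$. Start with $\phi_0=0$.

For $j\ge1$, the labeling $g_j$ of $G_j$ induced by $g+\delta\phi_{j-1}$ has weight at most $k+1$. Compute the list of Lemma~\ref{lem:sparse} for $G_j$ and $g_j$. With this list, apply Lemma~\ref{lem:dp} to $G_j$ with $P=0$, $r=0$, $T=\emptyset$ and target $g_j$, keeping $\Gamma$ unchanged. If it returns a labeling, write that labeling as $g_j+\delta\psi$ by Gaussian elimination and put $\phi_j=\phi_{j-1}+\psi$. Otherwise every member of $g+K_0$ has more than $k$ nonzero labels already on $G_j$, and we may stop and output any list.

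At the end, $g+\delta\phi_m$ lies in $g+K_0$ and has weight at most $k$. We output the list that Lemma~\ref{lem:sparse} gives for it. Each of these $m+1$ steps takes time $2^{\OO(k^2)}(n+m)^{\OO(1)}$.
\end{proof}

Thus the algorithm of Section~\ref{sec:dp} makes at most $2^{rk}$ runs, each taking time $2^{\OO(rk+k^2)}(n+m)^{\OO(1)}$. This proves Theorem~\ref{thm:dual}.

\section{Conclusion}\label{sec:conclusion}

We derived both algorithmic theorems of~\cite{FGLSZ} from one dynamic program. The perturbation enters only through a count of cosets and, in the graphic case, through the $r$ edges outside a forest. Everything else concerns the unperturbed graph.

We close with two questions. On regular matroids, \SSp is solvable with a single-exponential dependence on $k$~\cite{FGLS}. Can \spcdual be solved in time $2^{\OO(k)}(n+m)^{\OO(1)}$ for fixed $r$? The term $k^2$ in our bound comes from trying all labelings of a cut. Second, Fomin et al.~\cite{FGLSZ} ask whether \SSp is FPT on every proper minor-closed class of binary matroids. Do short lists in the sense of Definition~\ref{def:build} exist for all these classes?

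\end{document}
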